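\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Einstein metrics on lens space bundles]{Classification of Einstein metrics on lens space bundles over Fano K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a problem of Kunduri and Lucietti by classifying, in every odd dimension, the Einstein metrics of bundle type on the $3$-sphere bundles and lens space bundles associated to principal $2$-torus bundles over a Fano K\"ahler--Einstein manifold. Such a bundle has two rational weights. If one weight is zero and the other is at least the Fano index, it carries no Einstein metric of bundle type. Otherwise it carries exactly one up to scaling, and this metric is explicit. The main step is a monotonicity formula for the reduced Einstein equations.
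\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ is called Einstein if
\begin{equation}\label{eq:einstein}
  \Ric=\lambda g
\end{equation}
for a constant $\lambda$. The first closed inhomogeneous example with $\lambda>0$ was found by Page \cite{Page}. B\'erard-Bergery \cite{BB} and Page--Pope \cite{PP} extended it to $2$-sphere bundles over K\"ahler--Einstein manifolds. In their setting the level sets of a distance function are circle bundles, and the resulting ordinary differential equations can be integrated explicitly.

In odd dimensions the circle is replaced by a $2$-torus, and the fibre becomes a $3$-sphere or a lens space. Many Einstein metrics of this kind are known. Hashimoto--Sakaguchi--Yasui \cite{HSY} found infinitely many on the $3$-sphere bundles over $\mathbb{CP}^1$. L\"u--Page--Pope \cite{LPP} and Chen \cite{Chen} constructed examples on $3$-sphere bundles over any Fano K\"ahler--Einstein manifold. The Sasaki--Einstein metrics of Gauntlett--Martelli--Sparks--Waldram \cite{GMSW} belong to the same class, and so do some of the Kerr--de Sitter metrics of Cveti\v{c}--L\"u--Page--Pope \cite{CLPP}. Here, however, the general solution of the equations is not known, and all these examples come from special solutions. Boundary value problems of this type can have infinitely many solutions which are not explicit, as B\"ohm's metrics on low-dimensional spheres show \cite{Bohm}.

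We now describe the setting. Let $(B^{2n},\widehat g,\omega)$, $n\ge1$, be a compact connected K\"ahler--Einstein manifold with $\Ric_{\widehat g}=2(n+1)\widehat g$. Write $c_1(B)=p\eta$, where $\eta\in H^2(B;\Z)$ is indivisible and the positive integer $p$ is the Fano index. Let $T$ be a $2$-torus with Lie algebra $\ft$ and lattice $\Lambda=\{v\in\ft:\exp(2\pi v)=1\}$. For $0\neq e\in\Lambda$, let $P\to B$ be the principal $T$-bundle with characteristic class $\eta\otimes e$. It has a connection $\theta$ with
\begin{equation}\label{eq:q}
  d\theta=2\omega\otimes q,\qquad q=\frac{n+1}{p}\,e .
\end{equation}
We omit pullbacks from the notation.

Let $v_1,v_2\in\Lambda$ be primitive and linearly independent. Take the product of a closed interval with $T$, and collapse the circle generated by $v_1$ at the first end and the circle generated by $v_2$ at the second. The result is a lens space $\Sigma$, which is $\mathbb S^3$ when $v_1,v_2$ is a basis of $\Lambda$. We consider the closed manifold
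\[
  M^{2n+3}=P\times_T\Sigma .
\]
After changing the signs of $v_1$ and $v_2$ if necessary, we have
\begin{equation}\label{eq:weights}
  e=k_1v_1+k_2v_2,\qquad k_1,k_2\in\mathbb Q,\quad k_1,k_2\ge0 .
\end{equation}
We call $k_1,k_2$ the \emph{weights} of $M$. A smooth metric on $M$ is of \emph{bundle type} if, away from the two submanifolds where a circle collapses, it has the form
\begin{equation}\label{eq:ansatz}
  g=dt^2+h_t(\theta,\theta)+b(t)^2\,\widehat g\qquad\text{on }(0,\ell)\times P .
\end{equation}
Here $t$ is a parameter on the interval, $b>0$, and $h_t$ is an arbitrary family of inner products on $\ft$. We regard two such metrics as equal if they have the same $\ell$, $h_t$ and $b$.

Kunduri and Lucietti \cite{KL} reduced the Einstein equations for \eqref{eq:ansatz} to one nonlinear equation of order six. They derived from it an explicit family containing all previously known examples, together with new ones. They stated the following as an open problem.

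\begin{prob}[{\cite[Section 1]{KL}}]\label{prob}
Classify the Einstein metrics of the form \eqref{eq:ansatz} on the $3$-sphere bundles and lens space bundles $M$.
\end{prob}

Our main result is a complete answer.

\begin{theo}\label{thm:main}
Let $B$ be a Fano K\"ahler--Einstein manifold of any complex dimension $n\ge1$, with Fano index $p$. Let $M$ be a lens space bundle as above, with weights $k_1\ge k_2\ge0$.
\begin{enumerate}
\item[(i)] If $k_2>0$, then $M$ has exactly one Einstein metric of bundle type up to scaling.
\item[(ii)] If $k_2=0$ and $k_1<p$, then $M$ has exactly one Einstein metric of bundle type up to scaling, namely the metric of L\"u--Page--Pope.
\item[(iii)] If $k_2=0$ and $k_1\ge p$, then $M$ has no Einstein metric of bundle type.
\end{enumerate}
The metric is given by \eqref{eq:explicit} when $k_1>k_2$, and by \eqref{eq:constant} when $k_1=k_2$.
\end{theo}

When the fibre is $\mathbb S^3$, the weights are integers, and $M$ is the unit sphere bundle of $\mathcal L^{k_1}\oplus\mathcal L^{k_2}$ with $c_1(\mathcal L)=\eta$. In this case existence was proved in \cite[Theorem 1.9]{Chen} for $k_1>k_2>0$, and in \cite[Section 3.2]{LPP} for $k_2=0$ and $0<k_1<p$. Theorem \ref{thm:main} shows that these metrics are unique and that the restriction $k_1<p$ is necessary. It also shows that the Sasaki--Einstein metrics of \cite{GMSW} are the only Einstein metrics of bundle type on their bundles.

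Chen obtained his solutions by assuming that $b^2$ is a linear function of $\int\sqrt{\det h_t}\,dt$; see \cite[Section 4]{Chen}. The heart of our proof is that on a closed manifold such a relation is forced.

\begin{theo}\label{thm:rigidity}
For every Einstein metric of bundle type on $M$, the function $bb'/\sqrt{\det h_t}$ is constant.
\end{theo}

The determinant may be taken in any fixed basis of $\ft$. For symmetric bases, the restriction to metrics of bundle type follows from symmetry.

\begin{cor}\label{cor:symmetric}
Let $B=\mathsf G/\mathsf K$ be an irreducible Hermitian symmetric space of compact type, with $\mathsf G$ simple and simply connected. Then $\mathsf G\times T$ acts on $M$ with cohomogeneity one. In cases \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} there is exactly one invariant Einstein metric, up to scaling and equivariant diffeomorphism. In case \textup{(iii)} there is none.
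\end{cor}

\begin{rem}
The explicit metrics are not new, and the solvability of their smoothness conditions was studied in \cite{HSY,LPP,GMSW,CLPP,Chen,KL}. For $n=1$, the uniqueness of the parameters within the explicit family is recorded for a range of weights in \cite[Remark 2]{HSY}. What we add is that no other solution of the Einstein equations closes up smoothly, together with the exact count for all $n$ and all weights. Like Problem \ref{prob}, our results do not concern Einstein metrics on $M$ without the stated structure.
\end{rem}

To prove Theorem \ref{thm:rigidity}, we show that the derivative of $m=bb'/\sqrt{\det h_t}$ and a second function $Y$ satisfy a linear system whose coupling terms have the same sign. A weighted product of $m'$ and $Y$ is then monotone, and it vanishes at both ends of the interval. For steady Ricci solitons on line bundles, the ratio $a/b$ of the fibre radius to the base radius was used by Appleton \cite{Appleton}. In the same setting, Deng and Wang \cite[Section 3]{DW} studied $bb'/a$ through a second-order equation obtained by differentiating the equation for $b$. Our $m$ is the $2$-torus analogue of their quantity, and we use the same device. The resulting identity plays the role that Robinson's identity \cite{Robinson} plays in the uniqueness of the Kerr black hole.

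In Section~2, we write down the reduced equations and the smoothness conditions. Section~3 contains the monotonicity formula and the proof of Theorem \ref{thm:rigidity}. In Section~4, we integrate the equations and turn the smoothness conditions into two algebraic equations. In Section~5, we show that these have exactly one solution. Theorem \ref{thm:main} and Corollary \ref{cor:symmetric} are proved in Section~6. The calculation behind the monotonicity formula is in Appendix~A.

\section{Preliminaries on metrics of bundle type}

In this section, we fix notation and reduce the Einstein equation to four scalar equations. Primes denote derivatives with respect to $t$. The circle generated by $v_1$ collapses at $t=0$, and the circle generated by $v_2$ collapses at $t=\ell$. We put
\begin{equation}\label{eq:alpha}
  \alpha_i=\frac{(n+1)k_i}{p},\qquad\text{so that}\qquad q=\alpha_1v_1+\alpha_2v_2 .
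\end{equation}
We begin with the standard smoothness conditions (cf.\ \cite[Section 2.3]{KL}).

\begin{lem}\label{lem:smooth}
The metric \eqref{eq:ansatz} extends smoothly across $t=0$ if and only if $b$ and $h_t$ extend to smooth even functions of $t$, $b(0)>0$, the kernel of $h_0$ is $\R v_1$, and
\[
  h_t(v_1,v_1)=t^2+O(t^4).
\]
The same holds at $t=\ell$, with $v_2$ and $\ell-t$ in place of $v_1$ and $t$.
\end{lem}

\begin{proof}
Suppose that the metric extends. The $t$-curves are geodesics which meet the fixed set of $\exp(\R v_1)$ orthogonally, and the isometry $\exp(\pi v_1)$ reverses them. Along such a geodesic, $b^2$ and the entries of $h_t$ are inner products of smooth $T$-invariant vector fields. Hence they are smooth and even. The horizontal lifts of nonzero vectors on $B$ do not vanish at $t=0$, and neither do the Killing fields in $\ft\setminus\R v_1$. The field $v_1$ rotates the normal plane with unit speed, which gives the last condition.

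Conversely, let $(t,\varphi)$ be polar coordinates on the normal disc. The tensors $dt^2+t^2d\varphi^2$ and $t^2d\varphi$ are smooth. Under the stated conditions, $g$ is built from these and from smooth forms, with coefficients that are smooth functions of $t^2$. It is also nondegenerate at $t=0$.
\end{proof}

The Killing field $v_1$ has a zero, so it is not parallel. By Bochner's theorem, any Einstein metric of bundle type has $\lambda>0$. From now on we scale it so that
\[
  \lambda=2(n+1).
\]

Let $L=\frac12h_t^{-1}h_t'\in\operatorname{End}(\ft)$ and $\xi=\tr L+2nb'/b$. For the metric \eqref{eq:ansatz}, equation \eqref{eq:einstein} is equivalent to the following system (see \cite[Section 3]{Chen}, with the normalization \eqref{eq:q}):
\begin{align}
  L'+\xi L&=\frac{2n}{b^4}\,q\otimes h_t(q,\cdot)-\lambda I,\label{eq:torus}\\
  \Big(\frac{b'}b\Big)'+\xi\frac{b'}b&=\frac{2(n+1)}{b^2}-\frac{2h_t(q,q)}{b^4}-\lambda,\label{eq:base}\\
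  -\tr L'-\tr(L^2)-2n\frac{b''}b&=\lambda .\label{eq:radial}
\end{align}

Choose $Z\in\ft$ such that $(q,Z)$ is a basis, and write $\theta=\theta^1q+\theta^2Z$. There are unique functions $a,c>0$ and $\Omega$ on $(0,\ell)$ with
\begin{equation}\label{eq:h}
  h_t(\theta,\theta)=a^2(\theta^1+\Omega\theta^2)^2+c^2(\theta^2)^2 .
\end{equation}
Define
\[
  D=ac,\qquad V=Db^{2n},\qquad s=\frac{a\Omega'}{2c},\qquad J=a^2b^{2n}s .
\]
Then $a=|q|$, $D=\sqrt{\det h_t}$ and $\xi=V'/V$.

\begin{lem}\label{lem:system}
The metric is Einstein if and only if $J$ is constant and
\begin{align}
  \frac1V\Big(V\frac{a'}a\Big)'&=\frac{2na^2}{b^4}+2s^2-\lambda,\label{eq:a}\\
  \frac1V\Big(V\frac{b'}b\Big)'&=\frac{2(n+1)}{b^2}-\frac{2a^2}{b^4}-\lambda,\label{eq:b}\\
  \frac1V\Big(V\frac{c'}c\Big)'&=-2s^2-\lambda,\label{eq:c}\\
  \frac{a''}a+2n\frac{b''}b&=\frac{c'}c\Big(\frac{a'}a+2n\frac{b'}b\Big).\label{eq:ray}
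\end{align}
\end{lem}

\begin{proof}
In the basis $(q,Z)$, we have
\[
  VL=\begin{pmatrix}
  V\frac{a'}a-J\Omega&\ J\frac{c^2}{a^2}+\Omega V\big(\frac{a'}a-\frac{c'}c\big)-J\Omega^2\\[3pt]
  J&V\frac{c'}c+J\Omega
  \end{pmatrix},
\]
and \eqref{eq:torus} reads
\[
  (VL)'=V\begin{pmatrix}2na^2b^{-4}-\lambda&2na^2b^{-4}\Omega\\0&-\lambda\end{pmatrix}.
\]
The lower left entry says that $J$ is constant. Since $J\Omega'=2s^2V$, the diagonal entries then give \eqref{eq:a} and \eqref{eq:c}. The upper right entry follows from the other three, because $V\Omega'=2Jc^2/a^2$. Equation \eqref{eq:base} is \eqref{eq:b}. Finally,
\[
  \tr L'+\tr(L^2)=\frac{a''}a+\frac{c''}c+2s^2 ,
\]
so \eqref{eq:radial} is equivalent to \eqref{eq:ray} once \eqref{eq:c} holds.
\end{proof}

By Lemma \ref{lem:smooth}, at either end of $[0,\ell]$ the functions $a^2$ and $b$ extend smoothly and evenly, while $D$ extends smoothly and oddly with $D'\ne0$. The constant $J$ detects whether a weight vanishes.

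\begin{lem}\label{lem:J}
For an Einstein metric of bundle type, $J=0$ if and only if $k_1k_2=0$.
\end{lem}

\begin{proof}
Let $h_{11}=h_t(q,q)$ and $h_{12}=h_t(q,Z)$. Then
\[
  J=\frac{b^{2n}}{2D}\,(h_{11}h_{12}'-h_{12}h_{11}').
\]
If $k_2=0$, then $q$ is a multiple of $v_1$, so $h_{11}$ and $h_{12}$ are $O(t^2)$. Letting $t\to0$ gives $J=0$. The case $k_1=0$ is symmetric.

If $k_1k_2\ne0$, then $a>0$ on $[0,\ell]$. The kernels of $h_0$ and $h_\ell$ are spanned by $Z-\Omega(0)q$ and $Z-\Omega(\ell)q$. These kernels are different, so $\Omega$ is not constant and $J\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigidity}}

In this section, we construct the monotone quantity. Let
\begin{equation}\label{eq:mY}
  Q=\frac ab,\qquad m=\frac{bb'}D,\qquad Y=\frac{bQ'}c-(n+1)(1-Q^2)\,m .
\end{equation}
The function $Y$ is a positive multiple of $-\big(b^{2n+2}(1-Q^2)\big)'$. Thus $m'$ and $Y$ both vanish on the known explicit solutions. The next lemma shows that, on an arbitrary solution, they satisfy a closed linear system.

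\begin{lem}\label{lem:linear}
Every solution of \eqref{eq:a}--\eqref{eq:ray} satisfies
\begin{align}
  Y'&=-(n+1+nQ^2)\,m',\label{eq:Y}\\
  \big(D^3b^{4n-2}m'\big)'&=-4D^3b^{4n-4}\,Y.\label{eq:m}
\end{align}
\end{lem}

The proof is a direct calculation, carried out in Appendix~A. The important feature is that $\lambda$ and $s$ cancel, and that both remaining coefficients have a sign.

\begin{prop}\label{prop:rigid}
For every Einstein metric of bundle type on $M$, the function $m$ is constant and $Y\equiv0$.
\end{prop}

\begin{proof}
Let $W=D^3b^{4n-2}m'Y$. By Lemma \ref{lem:linear},
\begin{equation}\label{eq:monotone}
  W'=-D^3b^{4n-4}\Big[4Y^2+(n+1+nQ^2)\,b^2(m')^2\Big]\le0 .
\end{equation}
At either end of the interval, $bb'$ and $D$ are smooth and odd, and $D'\neq0$. Hence $m$ is smooth up to that end. For the same reason, so is
\[
  \frac{bQ'}c=\frac1D\Big(\frac{(a^2)'}2-\frac{a^2b'}b\Big).
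\]
Since $Q^2$ is also smooth, $m'$ and $Y$ are bounded on $(0,\ell)$. As $D$ vanishes at both ends, $W(0)=W(\ell)=0$. Now \eqref{eq:monotone} forces $W'\equiv0$, that is, $Y\equiv0$ and $m'\equiv0$.
\end{proof}

This proves Theorem \ref{thm:rigidity}.

\section{The explicit solutions and their smoothness conditions}

In this section, we determine all solutions with $m'=Y=0$ which close up smoothly. Reversing $t$ interchanges the indices $1$ and $2$ and changes the sign of $m$. We therefore assume $m\ge0$ throughout the section, and make no assumption on the order of the weights.

A change of $Z$ multiplies $m$ by a positive constant. If $m>0$, we rescale $Z$ so that $m=1$. Then $x=b^2$ is a coordinate, and
\begin{equation}\label{eq:xprime}
  x'=2D .
\end{equation}

\begin{lem}\label{lem:local}
Suppose that $m=1$ and $Y=0$. Then the Einstein equations hold if and only if
\begin{equation}\label{eq:explicit}
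  g=\frac{x^n\,dx^2}{4U}+\frac A{x^n}\,(\theta^1+\Omega\theta^2)^2+\frac UA\,(\theta^2)^2+x\,\widehat g ,
\end{equation}
where
\begin{equation}\label{eq:AU}
  A=x^{n+1}-K,\qquad U=(1-x)A-Gx,\qquad \Omega=\mathrm{const}-\frac J{(n+1)A},
\end{equation}
and the constants $K,G,J$ satisfy $J^2=(n+1)^2KG$. Conversely, every metric \eqref{eq:explicit} has $m=1$ and $Y=0$.
\end{lem}

\begin{proof}
Put $A=a^2x^n$ and $U=D^2x^n$. By \eqref{eq:xprime}, the condition $m=1$ says that $g$ has the form \eqref{eq:explicit}. The condition $Y=0$ says that $b^{2n+2}(1-Q^2)=x^{n+1}-A$ is a constant $K$. Moreover, $s=J/A$ and $\Omega_x=Jx^n/A^2$, so $J$ is constant exactly when $\Omega$ is as in \eqref{eq:AU}.

Equation \eqref{eq:b} becomes
\begin{equation}\label{eq:Ux}
  (U/x)_x=nx^{n-1}-(n+1)x^n+Kx^{-2},
\end{equation}
whose general solution is the function $U$ in \eqref{eq:AU}. Given \eqref{eq:b}, we may replace \eqref{eq:a} by the sum of twice \eqref{eq:a} and $2n$ times \eqref{eq:b}. This sum is
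\[
  (n+1)\Big(\frac{x^nU}A\Big)_x=n(n+1)x^{n-1}-(n+1)^2x^n+\frac{J^2x^n}{A^2}.
\]
Since $x^nU/A=x^n-x^{n+1}-G-KG/A$, it holds if and only if $J^2=(n+1)^2KG$.

The other two equations are then automatic. Indeed, \eqref{eq:c} reads
\[
  \big(A\,(U/A)_x\big)_x=-x^n\big(n+1+J^2/A^2\big),
\]
and $A\,(U/A)_x=-A+nG+(n+1)KG/A$. Equation \eqref{eq:ray} reads $(a^2)_{xx}+n(Q^2)_x=0$, which holds for $a^2=x-Kx^{-n}$ and $Q^2=1-Kx^{-n-1}$.
\end{proof}

Suppose that \eqref{eq:explicit} defines a metric on $M$. Then $x$ ranges over an interval $[x_1,x_2]\subset(0,\infty)$, and $A,U>0$ in its interior. Since $D$ vanishes at the ends with $D'\ne0$, both $x_1$ and $x_2$ are simple roots of $U$. Conversely, near a simple positive root of $U$, the coordinate $x$ is a smooth even function of the distance to that root. Any smooth function of $x$ therefore has the parity required in Lemma \ref{lem:smooth}.

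We first treat the case of a vanishing weight.

\begin{prop}\label{prop:zero}
Suppose that $k_1k_2=0$. An Einstein metric of bundle type with $m\ge0$ exists if and only if $k_2=0$ and $k_1<p$. It is then unique.
\end{prop}

\begin{proof}
Let $g$ be such a metric. The function $a$ vanishes at one end, so it is not constant. If $m=0$, then $b$ is constant, and $Y=0$ makes $a$ constant as well. Hence $m>0$, and Lemma \ref{lem:local} applies. Since $A=a^2x^n$ is increasing, $a$ vanishes at $t=0$. Thus $k_2=0$ and $K=x_1^{n+1}>0$. By Lemma \ref{lem:J}, $J=0$. It follows that $G=0$, $c^2=1-x$ and $x_2=1$.

Take $Z$ to be a positive multiple of $v_2$. Then $\Omega(\ell)=0$, so $\Omega\equiv0$. From \eqref{eq:xprime} we get $a'=c\,(a^2)_x$ and $c'=a\,(c^2)_x$. Therefore
\[
  a'(0)=(n+1)\sqrt{1-x_1},\qquad c'(\ell)=-\sqrt{1-K}.
\]
Since $q=\alpha_1v_1$, the conditions of Lemma \ref{lem:smooth} are equivalent to
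\[
  x_1=1-\frac{k_1^2}{p^2},\qquad Z=\sqrt{1-K}\;v_2 .
\]
These have a solution with $0<x_1<1$ exactly when $k_1<p$, and they determine the metric. Conversely, the metric they define is smooth and Einstein by Lemmas \ref{lem:smooth} and \ref{lem:local}.
\end{proof}

For two nonzero weights we use the following parameters. For $u\ge1$, let
\begin{equation}\label{eq:sigma}
  \sigma=\sum_{i=1}^nu^i,\qquad \beta=\frac1\sigma\sum_{i=1}^ni\,u^i,\qquad \beta_*=n+1-\beta .
\end{equation}
Summing the geometric series gives
\begin{equation}\label{eq:sums}
  \frac{u-1}u\,\sigma\beta_*=\sigma-n,\qquad
  \frac{u-1}u\,\sigma\beta=(n+1)u^n-\sigma-1 .
\end{equation}
For $(u,w)\in[1,\infty)\times(0,1)$, let
\begin{equation}\label{eq:param}
  x_2=\frac\sigma{\sigma+w},\qquad x_1=\frac{x_2}u,\qquad
  \zeta_i=\frac{1-x_i}{x_i},\qquad w_*=1-\frac{1-w}{u^n}.
\end{equation}
Then
\begin{equation}\label{eq:zeta}
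  \zeta_2=\frac w\sigma,\qquad \zeta_1=u-1+u\zeta_2=\frac{u^{n+1}w_*}\sigma .
\end{equation}
Finally, put $f_1=n+1-w\beta_*$ and $f_2=n+1-w_*\beta$, and define $\gamma_1,\gamma_2>0$ by
\begin{equation}\label{eq:gamma}
  \gamma_1^2=\frac{x_1x_2\,\zeta_1f_1^2}{1-w},\qquad
  \gamma_2^2=\frac{x_1x_2\,\zeta_2f_2^2}{1-w_*}.
\end{equation}

\begin{prop}\label{prop:nonzero}
Suppose that $k_1k_2\ne0$. The Einstein metrics of bundle type with $m\ge0$ are in one-to-one correspondence with the solutions $(u,w)\in[1,\infty)\times(0,1)$ of
\begin{equation}\label{eq:closing}
  \gamma_1(u,w)=\alpha_1,\qquad \gamma_2(u,w)=\alpha_2 .
\end{equation}
The metric has $m=0$ if and only if $u=1$.
\end{prop}

\begin{proof}
Here $a>0$ on $[0,\ell]$, and $J\ne0$ by Lemma \ref{lem:J}. Take $Z$ to be a positive multiple of $v_1$, so that $\Omega(0)=0$. Put $\kappa_1=c'(0)$ and $\kappa_2=-c'(\ell)$. By Lemma \ref{lem:smooth}, smoothness requires $Z=\kappa_1v_1$ and $Z-\Omega(\ell)q=\pm\kappa_2v_2$. In view of \eqref{eq:alpha}, these two conditions are equivalent to
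\begin{equation}\label{eq:kappa}
  Z=\kappa_1v_1,\qquad \alpha_1=\frac{\kappa_1}{\Omega(\ell)},\qquad \alpha_2=\frac{\kappa_2}{\Omega(\ell)} .
\end{equation}
In particular, $\Omega(\ell)>0$ and $J>0$.

\smallskip
\emph{The case $m=0$.} By Proposition \ref{prop:rigid}, the functions $a$, $x=b^2$ and $s$ are constant. Put $w=n(1-x)/x$. Equation \eqref{eq:ray} is trivial, while \eqref{eq:b} and \eqref{eq:a} are equivalent to
\[
  a^2=(n+1)x(1-x),\qquad s^2=(n+1)(1-w).
\]
Hence $0<w<1$. Equation \eqref{eq:c} is $c''=-\nu^2c$ with $\nu^2=2(n+1)(2-w)$. Taking $Z=v_1$, we obtain
\begin{equation}\label{eq:constant}
  g=dt^2+a^2\Big(\theta^1+\frac{2s(1-\cos\nu t)}{a\nu^2}\,\theta^2\Big)^2
  +\frac{\sin^2\nu t}{\nu^2}(\theta^2)^2+x\,\widehat g ,
\end{equation}
with $\ell=\pi/\nu$. Here $\kappa_1=\kappa_2=1$ and $\Omega(\ell)=4s/(a\nu^2)$. Thus \eqref{eq:kappa} says that
\[
  \alpha_1^2=\alpha_2^2=\frac{(n+1)^2x(1-x)(2-w)^2}{4(1-w)},
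\]
which is \eqref{eq:closing} for $u=1$. Conversely, if this equation holds, then \eqref{eq:constant} is smooth and Einstein by Lemmas \ref{lem:smooth} and \ref{lem:system}.

\smallskip
\emph{The case $m=1$.} The metric is \eqref{eq:explicit}, with $KG>0$ and $A>0$ on $[x_1,x_2]$. With $\zeta_i=(1-x_i)/x_i$, the equations $U(x_i)=0$ read
\begin{equation}\label{eq:roots}
  \zeta_i\,(x_i^{n+1}-K)=G,\qquad i=1,2 .
\end{equation}
If $K,G<0$, then $x_1>1$. By \eqref{eq:Ux}, $U/x$ is then strictly decreasing on $[x_1,x_2]$, which is impossible. Hence $K,G>0$ and $x_2<1$.

Put $u=x_2/x_1>1$ and $w=\sigma\zeta_2>0$. Then \eqref{eq:param} and \eqref{eq:zeta} hold, and
\[
  \zeta_1-\zeta_2=\frac{u-1}{x_2},\qquad \zeta_1-u^{n+1}\zeta_2=(u-1)(1-w).
\]
Subtracting the two equations \eqref{eq:roots} gives
\begin{equation}\label{eq:K}
  K=x_1^{n+1}x_2(1-w).
\end{equation}
In particular, $w<1$. By \eqref{eq:Ux}, \eqref{eq:K} and \eqref{eq:sums},
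\begin{align*}
  U_x(x_1)&=x_1^n\big[n-(n+1)x_1+x_2(1-w)\big]\\
  &=x_1^n\Big[(n+1)(x_2-x_1)-x_2w\,\frac{\sigma-n}\sigma\Big]
  =x_1^n(x_2-x_1)f_1 .
\end{align*}
This calculation uses only \eqref{eq:roots}, so we may interchange $x_1$ and $x_2$ in it. Doing so replaces $(u,w,\beta_*)$ by $(1/u,w_*,\beta)$. We obtain
\[
  K=x_1x_2^{n+1}(1-w_*),\qquad U_x(x_2)=x_2^n(x_1-x_2)f_2 .
\]
Next, $c'=a\,(U/A)_x$, and $A(x_i)=G/\zeta_i$ by \eqref{eq:roots}. Therefore
\[
  \kappa_i^2=\frac{U_x(x_i)^2\,\zeta_i}{Gx_i^n},\qquad
  \Omega(\ell)=\sqrt{KG}\Big(\frac1{A(x_1)}-\frac1{A(x_2)}\Big)=\sqrt{\frac KG}\;\frac{x_2-x_1}{x_1x_2}.
\]
Combining these formulas gives $\kappa_i/\Omega(\ell)=\gamma_i(u,w)$. Hence \eqref{eq:kappa} implies \eqref{eq:closing}. The pair $(u,w)$ determines $x_1,x_2,K,G,J,\Omega$ and $Z$, so it determines the metric.

Conversely, let $(u,w)$ solve \eqref{eq:closing} with $u>1$. Define $x_1,x_2$ by \eqref{eq:param} and $K>0$ by \eqref{eq:K}. Then $A(x_1)>0$, so $A>0$ on $[x_1,x_2]$. Put $G=\zeta_1A(x_1)>0$. Both equations \eqref{eq:roots} now hold. By Descartes' rule of signs, the polynomial
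\[
  U=-x^{n+2}+x^{n+1}+(K-G)x-K
\]
has at most two positive roots, counted with multiplicity. Since $U(0)<0$, the roots $x_1,x_2$ are simple and $U>0$ between them. Take $J=(n+1)\sqrt{KG}$, let $\Omega$ vanish at $x_1$, and put $Z=\kappa_1v_1$. Then \eqref{eq:kappa} holds. By Lemmas \ref{lem:smooth} and \ref{lem:local}, \eqref{eq:explicit} is a smooth Einstein metric on $M$.
\end{proof}

\section{Unique solvability of the smoothness conditions}

In this section, we prove the following statement about the functions \eqref{eq:gamma}.

\begin{prop}\label{prop:bijection}
For every $n\ge1$, the map $(\gamma_1,\gamma_2)$ is a bijection from $[1,\infty)\times(0,1)$ onto $\{(\alpha_1,\alpha_2):\alpha_1\ge\alpha_2>0\}$. Moreover, $\gamma_1=\gamma_2$ if and only if $u=1$.
\end{prop}

The plan is to show that $\gamma_1$ increases from $0$ to $\infty$ along each level curve of $\gamma_1/\gamma_2$. Let $F=\log\gamma_1^2$ and $R=\log(\gamma_1^2/\gamma_2^2)$. By \eqref{eq:zeta} and \eqref{eq:gamma},
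\begin{equation}\label{eq:FR}
  F=\log\big(x_2(1-x_1)\big)+\log\frac{f_1^2}{1-w},\qquad
  R=\log\frac{uw_*}w+2\log\frac{f_1}{f_2}.
\end{equation}
We write $r=1-w$, so that
\[
  f_1=\beta+r\beta_*,\qquad f_2=\beta_*+ru^{-n}\beta .
\]
The number $\beta$ is the mean of $i\in\{1,\dots,n\}$ with respect to the weights $u^i/\sigma$, and $u\,d\beta/du$ is the variance. Hence $\beta$ is nondecreasing in $u$, and $1\le\beta_*\le\beta\le n$.

\begin{lem}\label{lem:signs}
On $[1,\infty)\times(0,1)$, we have $R_u>0$, $R_w\le0$ and $F_u>0$. The function $x_2(1-x_1)$ is increasing in $u$. In addition, $R(1,w)=0$ and
\begin{equation}\label{eq:Rlower}
  R\ge\log\frac{uw_*}w\ge\log u .
\end{equation}
\end{lem}

\begin{proof}
Both $\beta$ and $w_*$ are nondecreasing in $u$. So $f_1$ is nondecreasing and $f_2$ is nonincreasing in $u$, and $R_u\ge1/u$. At $u=1$ we have $w_*=w$ and $f_1=f_2$. This gives $R(1,w)=0$ and \eqref{eq:Rlower}.

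The function $x_2$ is increasing in $u$. Since $\beta\le n\le\sigma$, we also have
\[
  \partial_u\Big(\frac1{x_1}\Big)=\partial_u\Big(u+\frac{uw}\sigma\Big)=1-\frac{w(\beta-1)}\sigma>0 .
\]
Thus $x_2(1-x_1)$ has a positive $u$-derivative, and $F_u>0$.

The quotient $w_*/w=u^{-n}+(1-u^{-n})/w$ is nonincreasing in $w$, and
\begin{equation}\label{eq:ratio}
  \partial_w\log\frac{f_1}{f_2}=\frac{u^{-n}\beta^2-\beta_*^2}{f_1f_2}.
\end{equation}
This vanishes for $u=1$. For $u>1$, the inequality of arithmetic and geometric means gives $1+\sigma\ge(n+1)u^{n/2}$. By \eqref{eq:sums},
\[
  \frac\beta{\beta_*}=\frac{(n+1)u^n-(1+\sigma)}{(1+\sigma)-(n+1)}\le\frac{u^n-u^{n/2}}{u^{n/2}-1}=u^{n/2}.
\]
Hence \eqref{eq:ratio} is nonpositive, and $R_w\le0$.
\end{proof}

\begin{lem}\label{lem:jacobian}
On $[1,\infty)\times(0,1)$, we have $F_wR_u-F_uR_w>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:signs}, the inequality holds wherever $F_w>0$. Differentiating \eqref{eq:FR} gives
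\begin{equation}\label{eq:Fw}
  F_w=\frac{\beta-\beta_*+w\beta_*}{rf_1}-\delta,\qquad
  \delta=\frac{\zeta_1-1}{\zeta_1(\sigma+w)} .
\end{equation}

Suppose first that $n\ge2$. Pairing the indices $i$ and $n+1-i$, we find
\[
  \sigma(\beta-\beta_*)=\sum_{i=1}^n(2i-n-1)u^i\ge(n-1)(u^n-u)\ge(n-1)(u-1).
\]
We also have $rf_1\le n+1$ and $\sigma\beta_*\ge n$. So the first term in \eqref{eq:Fw} is at least
\[
  \frac{(n-1)(u-1)+nw}{(n+1)\sigma}\ge\frac{u-1+w}{3\sigma}.
\]
On the other hand, $(\zeta_1-1)/\zeta_1\le\zeta_1/4$, and $\zeta_1\le u-1+w$ by \eqref{eq:zeta}. Hence $\delta\le(u-1+w)/(4\sigma)$, and $F_w>0$.

Now let $n=1$, and write $\zeta=\zeta_1=u-r$. The first term in \eqref{eq:Fw} is positive, so
\[
  F_w>-\delta,\qquad \delta=\frac{\zeta-1}{\zeta(\zeta+1)} .
\]
We may thus assume $\zeta>1$. In this case \eqref{eq:FR} becomes
\[
  F=\log\frac{u\zeta}{(\zeta+1)^2}+\log\frac{(1+r)^2}r,\qquad
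  R=\log\frac\zeta w+2\log\frac{u(1+r)}{u+r}.
\]
It follows that
\[
  F_u=\frac{\zeta(1+w)+r}{u\zeta(\zeta+1)},\qquad
  R_u=\frac1\zeta+\frac{2r}{u(u+r)}\le\frac1\zeta+\frac1u .
\]
Since \eqref{eq:ratio} is nonpositive, we also have
\[
  -R_w\ge\frac1w-\frac1\zeta\ge\frac{\zeta-1}{w\zeta}.
\]
Consequently,
\[
  -F_uR_w\ge\delta\,\frac{\zeta(1+w)+r}{w\,u\zeta}\ge\delta\,\frac{2\zeta+r}{u\zeta}
  =\delta\Big(\frac1\zeta+\frac1u\Big)\ge\delta R_u>-F_wR_u ,
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bijection}]
By Lemma \ref{lem:signs}, for each fixed $w$ the function $R$ increases strictly from $0$ to $\infty$ as $u$ runs over $[1,\infty)$. In particular, $\gamma_1\ge\gamma_2$, with equality only for $u=1$.

Fix $R_0\ge0$. The level set $\{R=R_0\}$ is the graph of a smooth function $u(w)$ on $(0,1)$. By Lemma \ref{lem:jacobian},
\[
  \frac d{dw}F(u(w),w)=\frac{F_wR_u-F_uR_w}{R_u}>0 .
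\]
It remains to find the limits of $\gamma_1$ at the two ends of this graph.

We have $f_1\ge1$, and $x_2(1-x_1)$ is at least its value at $u=1$. Hence
\[
  \gamma_1^2\ge\frac{nw}{(n+w)^2(1-w)}\longrightarrow\infty\qquad\text{as }w\to1 .
\]
As $w\to0$, \eqref{eq:Rlower} gives $w_*\le e^{R_0}w\to0$. Then $u^n=(1-w)/(1-w_*)\to1$, and $\zeta_1\to0$ by \eqref{eq:zeta}. Therefore
\[
  \gamma_1^2\le\frac{(n+1)^2\zeta_1}{1-w}\longrightarrow0 .
\]
So $\gamma_1$ takes each positive value exactly once on each level set of $R$. This proves the proposition.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:symmetric}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale any Einstein metric of bundle type so that $\lambda=2(n+1)$. By Proposition \ref{prop:rigid}, it has constant $m$ and $Y\equiv0$.

We claim that $m\ge0$ when $k_1\ge k_2$. Otherwise, reversing $t$ gives a metric with $m>0$ whose first weight is $k_2$ and whose second weight is $k_1$. If $k_2=0$, then $k_1>0$, and this contradicts Proposition \ref{prop:zero}. If $k_2>0$, then Propositions \ref{prop:nonzero} and \ref{prop:bijection} give $k_2>k_1$, which is again a contradiction.

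Parts (ii) and (iii) now follow from Proposition \ref{prop:zero}. The metric in (ii) has $G=J=0$, and the substitution $x=1-\varrho^2$ turns it into the metric of \cite[Section 3.2]{LPP}.

If $k_2>0$, then \eqref{eq:closing} has exactly one solution by Proposition \ref{prop:bijection}, and this solution has $u=1$ exactly when $k_1=k_2$. Part (i) and the description of the metric follow from Proposition \ref{prop:nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symmetric}]
Since $\mathsf G$ is semisimple and simply connected, its action on $B$ lifts to an action on $P$ which preserves $\theta$ and commutes with $T$. The group $\mathsf G\times T$ is transitive on $P$, so it acts on $M$ with cohomogeneity one. Every metric of bundle type is invariant.

The isotropy group of a point of $P$ projects isomorphically onto $\mathsf K$. It acts trivially on the vertical space, and irreducibly and nontrivially on the horizontal space. By Schur's lemma, every invariant metric on $P$ has the form $h(\theta,\theta)+b^2\widehat g$.

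Now let $g$ be an invariant Einstein metric on $M$. The normal exponential map of a principal orbit identifies the principal part equivariantly with $(0,\ell)\times P$, and puts $g$ in the form \eqref{eq:ansatz}. The circles generated by $v_1$ and $v_2$ are central, so they are still the circles which collapse at the two ends. The first part of the proof of Lemma \ref{lem:smooth} shows that $h_t$ and $b$ satisfy the smoothness conditions. They therefore define an Einstein metric of bundle type on $M$. The identification extends to an equivariant isometry of the metric completions, which is smooth by the Myers--Steenrod theorem. The corollary now follows from Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Calculation of the equations for $Y$ and $m$}

Here we prove Lemma \ref{lem:linear}. Define a new variable $\rho$ by $d\rho=c\,dt$, and let a dot denote $d/d\rho$. Put
\[
  N=c^2,\qquad \Phi=ab^{2n},\qquad y=\frac{\dot b}b,\qquad z=\frac{\dot Q}Q,\qquad
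  \phi=\frac{\dot\Phi}\Phi=z+(2n+1)y .
\]
For any function $f$, we have
\[
  V^{-1}(Vf')'=N(\ddot f+\phi\dot f)+\dot N\dot f .
\]
The definitions \eqref{eq:mY} become
\begin{equation}\label{eq:A-def}
  m=\frac{\dot b}Q,\qquad
  Y=b\dot Q-(n+1)(1-Q^2)m=\frac bQ\big[Q^2z-(n+1)(1-Q^2)y\big].
\end{equation}
Let $\mu=Q\dot m/b$. Differentiating $m=by/Q$ gives
\begin{equation}\label{eq:A-y}
  \dot y=\mu+yz-y^2 .
\end{equation}
Equation \eqref{eq:ray} is $\ddot a/a+2n\ddot b/b=0$. Since $\dot a/a=y+z$, it is equivalent to
\begin{equation}\label{eq:A-z}
  \dot z=-z^2-(2n+3)yz-(2n+1)\mu .
\end{equation}

\begin{proof}[Proof of \eqref{eq:Y}]
We have $\dot b\dot Q=mQ\dot Q=bQyz$. By \eqref{eq:A-z},
\[
  b\ddot Q=-bQ\big((2n+3)yz+(2n+1)\mu\big).
\]
Therefore
\begin{align*}
  \dot Y&=\dot b\dot Q+b\ddot Q+2(n+1)mQ\dot Q-(n+1)(1-Q^2)\dot m\\
  &=-(2n+1)bQ\mu-(n+1)(1-Q^2)\dot m\\
  &=-(n+1+nQ^2)\dot m .
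\end{align*}
Multiplying by $c$ gives \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:m}]
By \eqref{eq:A-y} and \eqref{eq:A-z}, equation \eqref{eq:b} and the difference of \eqref{eq:a} and \eqref{eq:b} become
\begin{align}
  N(\mu+2yz+2ny^2)+\dot Ny&=\frac{2(n+1-Q^2)}{b^2}-\lambda,\label{eq:A-b}\\
  -N\big(2yz+(2n+1)\mu\big)+\dot Nz&=\frac{2(n+1)(Q^2-1)}{b^2}+2s^2 .\label{eq:A-Q}
\end{align}
Equation \eqref{eq:c} is $\ddot N+\phi\dot N=-2(\lambda+2s^2)$. We eliminate $\lambda$ and $s^2$ from it by means of \eqref{eq:A-b} and \eqref{eq:A-Q}, and obtain
\begin{equation}\label{eq:A-N}
\begin{split}
  \ddot N={}&-\dot N\big(3z+(2n-1)y\big)+2N\big((2n+2)\mu+4yz+2ny^2\big)\\
  &-\frac{8(n+1)-(4n+8)Q^2}{b^2}.
\end{split}
\end{equation}
Next we differentiate \eqref{eq:A-b}. Using \eqref{eq:A-y} and \eqref{eq:A-z}, we get
\begin{equation*}
\begin{split}
  &N\big[\dot\mu+2\mu(z-y)-8y^2z-4ny^3\big]+\dot N\big[2\mu+3yz+(2n-1)y^2\big]+\ddot Ny\\
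  &\qquad=-\frac{4(n+1)y+4Q^2(z-y)}{b^2}.
\end{split}
\end{equation*}
After substituting \eqref{eq:A-N}, all terms containing $N$ or $\dot N$ but not $\mu$ or $\dot\mu$ cancel. What remains is
\[
  N\dot\mu+2(\dot N+N\phi)\mu=\frac{4(n+1)(1-Q^2)y-4Q^2z}{b^2}=-\frac{4QY}{b^3},
\]
where the last equality is \eqref{eq:A-def}. Multiplying by $N\Phi^2$ gives
\[
  \frac d{d\rho}\big(N^2\Phi^2\mu\big)=-\frac{4N\Phi^2Q}{b^3}\,Y .
\]
Since $N^2\Phi^2\mu=D^3b^{4n-2}m'$ and $cN\Phi^2Q/b^3=D^3b^{4n-4}$, this is \eqref{eq:m}.
\end{proof}

\end{document}
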